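\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\C}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CPA}{\mathrm{CPA}_{\mathrm{prism}}}
\newcommand{\sgo}{\mathsf S_1(\Gamma,\mathrm O)}
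\newcommand{\Alice}{\textsc{Alice}}
\newcommand{\Bob}{\textsc{Bob}}
\DeclareMathOperator{\cof}{cof}

\title{Menger sets and their complements in the Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the Sacks model the compact subsets of any Menger set of reals have a cofinal family of size at most $\w_1$, and that the same is true for the complement of the set. In particular, both are unions of $\w_1$ compact sets. This extends theorems of Haberl, Szewczak and Zdomskyy to all Menger sets and answers their questions. The proof rests on a ZFC dichotomy for iterated perfect sets. We also find in this model a Menger set of size $\w_1$ which fails $\sgo$, and a perfectly meager set with no totally imperfect Menger superset.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Tychonoff. A space $X$ has the \emph{Menger property} if, given open covers $\cU_0,\cU_1,\dotsc$ of $X$, one can choose finitely many members of each $\cU_n$ so that all the chosen sets together cover $X$. This property generalizes $\sigma$-compactness. It passes to continuous images, closed subspaces, countable unions and products with compact spaces, and it fails for every dominating subset of $\w^\w$.

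Fremlin and Miller~\cite{FM} proved in ZFC that some Menger sets of reals are not $\sigma$-compact. Bartoszy\'nski and Tsaban~\cite{BT} found such a set whose cardinality is the dominating number $\fd$ and which is \emph{totally imperfect}, that is, has no subspace homeomorphic to the Cantor cube $2^\w$. Haberl, Szewczak and Zdomskyy showed that ZFC does not provide larger totally imperfect examples. They worked in the \emph{Sacks model}, the extension of a model of CH by the countable support iteration of Sacks forcing of length $\w_2$. In this model $\fd=\w_1$ and $\fc=\w_2$.

\begin{thm}[{\cite[Theorems~4.1 and~6.1, Corollary~6.3]{HSZ}}]\label{thm:hsz}
In the Sacks model, totally imperfect Menger subsets of $2^\w$ have cardinality at most $\w_1$. Moreover, if $X\sub 2^\w$ is Hurewicz or consonant, then $X$ and $2^\w\sm X$ are unions of $\w_1$ compact sets.
\end{thm}

About the last two notions we only need to know that Hurewicz sets are Menger and that consonant sets have Menger complements. The general case was left open.

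\begin{prob}[{\cite[Problem~6.5]{HSZ}}]\label{prb:main}
Let $X\sub2^\w$ be a Menger set in the Sacks model. Must $X$ be a union of $\w_1$ compact sets? Must $2^\w\sm X$ be such a union, at least when $X$ is totally imperfect? Does $2^\w$ have just $\w_2$ Menger subsets in this model?
\end{prob}

A positive answer to the last question was announced in Zdomskyy's survey~\cite[Theorem~1.9]{Zd}, with a reference to joint work with Gartside and Medini. The later paper~\cite{HSZ} lists the question as open, and we know of no published proof.

We solve the problem in a stronger form. Let $\cK(X)$ be the family of nonempty compact subsets of $X$. Let $\cof\cK(X)$ be the least size of a subfamily of $\cK(X)$ such that every element of $\cK(X)$ is contained in one of its members. Our only assumption is the axiom $\CPA$ of Ciesielski and Pawlikowski~\cite{CP}, which is true in the Sacks model and is stated in Section~\ref{sec:cpa}.

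\begin{thm}\label{thm:main}
Assume $\CPA$. If $X$ is a Menger subset of a compact metrizable space $Z$, then
\[
\cof\cK(X)\le\w_1\quad\text{and}\quad\cof\cK(Z\sm X)\le\w_1 .
\]
In particular, $X$ and $Z\sm X$ are unions of at most $\w_1$ compact sets, and $2^\w$ has exactly $2^{\w_1}$ Menger subsets.
\end{thm}

In the Sacks model over a ground model of GCH we have $2^{\w_1}=\w_2$, so all parts of Problem~\ref{prb:main} have positive answers. Theorem~\ref{thm:hsz} follows as well, because compact subsets of a totally imperfect set are countable. The bound $\w_1$ is optimal: neither a Menger set nor its complement has to be $\sigma$-compact.

Section~\ref{sec:prisms} collects the facts we need about iterated perfect sets, which we call prisms. In Section~\ref{sec:game} we prove in ZFC that every prism has a subprism contained in, or disjoint from, a given Menger set. The idea of building such a subprism in the Menger game, from finite coherent configurations of points outside the set, is taken from~\cite[Section~2]{HSZ}. There the configurations exist because the set is totally imperfect. We obtain them by induction on the length of the prism. The induction goes through once the assertion is strengthened to cover all \emph{projections} of complements of Menger sets, and the same strengthening gives the bound on $\cof\cK(X)$.

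In Section~\ref{sec:cpa} we deduce Theorem~\ref{thm:main}, extend its covering part beyond metrizable spaces, and apply it to productively Lindel\"of spaces. Section~\ref{sec:small} treats two more problems from~\cite{HSZ}, about sets of size $\w_1$.

In round $n$ of the \emph{Menger game} on a space $X$, \Alice{} presents an open cover $\cU_n$ of $X$ and \Bob{} answers with a finite family $\cF_n\sub\cU_n$. The play is won by \Bob{} exactly when $\bigcup_n\cF_n$ covers $X$.

\begin{thm}[{Hurewicz; see \cite[Theorem~13]{Sch}}]\label{thm:hur}
If $X$ is a Menger space, then no strategy of \Alice{} in the Menger game on $X$ is winning.
\end{thm}

\section{Combinatorics of prisms}\label{sec:prisms}

The material of this section is standard; see~\cite[Chapter~3]{CP} and~\cite{Kan}. We include proofs of the versions that we use.

Put $\C:=2^\w$ and let $\alpha<\w_1$. For $A\sub\C^\alpha$ and $\beta\le\alpha$, let $A\rs\beta:=\{x\rs\beta:x\in A\}$. A continuous map $f\colon\C^\alpha\to\C^\alpha$ is \emph{projection-keeping} if
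\[
f(x)\rs\beta=f(y)\rs\beta\iff x\rs\beta=y\rs\beta
\]
for all $x,y\in\C^\alpha$ and $\beta\le\alpha$. Such a map is an embedding. Its range is called an \emph{$\alpha$-prism}, or just a \emph{prism}. The only $0$-prism is the one-point space $\C^0$. A family of subprisms of a prism $P$ is \emph{open dense below $P$} if it is closed under taking subprisms and every subprism of $P$ contains one of its members.

\begin{obs}\label{obs:prism}
Let $f$ be a projection-keeping map of $\C^\alpha$ onto $P$.
\begin{enumerate}
\item The map $Q\mapsto f[Q]$ is a bijection between the $\alpha$-prisms and the subprisms of $P$.
\item Any product $\prod_{\beta<\alpha}C_\beta$ of perfect subsets of $\C$ is a prism. Every nonempty relatively open subset of $P$ contains a prism.
\item If $\beta\le\alpha$, then $P\rs\beta$ is a $\beta$-prism, and $\{x\in P:x\rs\beta\in R\}$ is an $\alpha$-prism for every $\beta$-prism $R\sub P\rs\beta$.
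\end{enumerate}
\end{obs}

\begin{proof}
If $g$ is projection-keeping, then so is $f\circ g$, and so is $f^{-1}\circ g$ when the range of $g$ lies in $P$. This gives (1). For (2), take a product of coordinatewise embeddings, and then apply (1) to basic clopen sets. For (3), the formula $f_\beta(x\rs\beta):=f(x)\rs\beta$ defines a projection-keeping map of $\C^\beta$ onto $P\rs\beta$. By (1) we have $R=f_\beta[R']$ for a $\beta$-prism $R'$. The set in question is the image under $f$ of the prism $R'\times\C^{\alpha\sm\beta}$.
\end{proof}

Now fix $\alpha>0$, a compatible metric on $\C^\alpha$, and a bijection $i\mapsto\la\phi(i),\psi(i)\ra$ from $\w$ onto $\alpha\times\w$. For $x\in\C^\alpha$ define $\hat x\in2^\w$ by $\hat x(i):=x(\phi(i))(\psi(i))$. The sets
\[
[s]:=\{x\in\C^\alpha:s\sub\hat x\},\qquad s\in2^{<\w},
\]
are clopen prisms, and they form a base of $\C^\alpha$. For $s,t\in2^n$ put
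\[
\delta(s,t):=\min\bigl(\{\phi(i):i<n,\ s(i)\ne t(i)\}\cup\{\alpha\}\bigr).
\]
Then $\delta(s,t)\ge\min\{\delta(s,u),\delta(u,t)\}$ for all $s,t,u\in 2^n$.

Let $\gamma\le\alpha$ satisfy $\phi(i)\le\gamma$ for all $i<n$. A family $\la A_s:s\in2^n\ra$ of nonempty subsets of $\C^\gamma$ is \emph{coherent} if
\[
A_s\rs\delta(s,t)=A_t\rs\delta(s,t)\quad\text{for all distinct }s,t\in 2^n.
\]
A family of points is coherent if the family of their singletons is. When $\gamma=\alpha$, the family is \emph{separated} if $A_s\rs(\delta(s,t)+1)$ and $A_t\rs(\delta(s,t)+1)$ are disjoint for all distinct $s,t$. Shrinking the sets keeps a family separated.

\begin{lem}\label{lem:shrink}
Let $\la A_s:s\in2^n\ra$ be a coherent family of subsets of $\C^\gamma$.
\begin{enumerate}
\item There is a coherent family of points $x_s\in A_s$.
\item If each $A_s$ is a prism and $\cD_s$ is open dense below $A_s$, then there is a coherent family of prisms $A_s'\in\cD_s$.
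\end{enumerate}
\end{lem}

\begin{proof}
Given $u\in2^n$ and a nonempty set $B\sub A_u$, put $A'_u:=B$ and
\[
A'_s:=\{x\in A_s:x\rs\delta(s,u)\in B\rs\delta(s,u)\}\quad\text{for }s\ne u.
\]
Coherence gives $A'_s\rs\delta(s,u)=B\rs\delta(s,u)$. Take distinct $s,t\neq u$ and let $\delta:=\delta(s,t)$. If $\delta\le\min\{\delta(s,u),\delta(t,u)\}$, then $A'_s\rs\delta=B\rs\delta=A'_t\rs\delta$. Otherwise $\delta(s,u)$ and $\delta(t,u)$ are equal to the same ordinal $\varepsilon<\delta$, and both $A'_s\rs\delta$ and $A'_t\rs\delta$ equal $\{y\in A_s\rs\delta:y\rs\varepsilon\in B\rs\varepsilon\}$. So the new family is coherent. If $B$ and all $A_s$ are prisms, then so are all $A'_s$, by Observation~\ref{obs:prism}(3).

Perform this operation for each $u\in2^n$ in turn, taking for $B$ a singleton in (1) and a member of $\cD_u$ in (2).
\end{proof}

\begin{lem}\label{lem:split}
For every coherent separated family $\la A_s:s\in2^n\ra$ of $\alpha$-prisms there is a coherent separated family $\la A_{s\cat j}:s\in2^n,\ j\in 2\ra$ of $\alpha$-prisms such that each $A_{s\cat j}$ is a relatively clopen subset of $A_s$.
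\end{lem}

\begin{proof}
Let $\beta:=\phi(n)$. The relation $\delta(s,t)>\beta$ is an equivalence relation on $2^n$. For all $s$ in one class, $A_s\rs(\beta+1)$ is the same prism $R$. Fix a projection-keeping map $g$ onto $R$, and for $j\in2$ and $s$ in this class put
\[
R_j:=g\bigl[\{x\in\C^{\beta+1}:x(\beta)(0)=j\}\bigr],\qquad
A_{s\cat j}:=\{x\in A_s:x\rs(\beta+1)\in R_j\}.
\]
Then $A_{s\cat j}$ is a relatively clopen subprism of $A_s$, and $A_{s\cat j}\rs\beta=A_s\rs\beta$.

Take distinct $s\cat j$ and $t\cat k$, and let $\delta:=\delta(s\cat j,t\cat k)$. If $\delta(s,t)\le\beta$, then $\delta=\delta(s,t)$ and both requirements are inherited from $A_s,A_t$. If $\delta(s,t)>\beta$ and $j=k$, then again $\delta=\delta(s,t)$, and they are inherited because $A_s$ and $A_t$ were restricted by the same condition on the first $\beta+1$ coordinates. If $\delta(s,t)>\beta$ and $j\ne k$, then $\delta=\beta$, and we use $R_0\rs\beta=R_1\rs\beta$ and $R_0\cap R_1=\emptyset$.
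\end{proof}

\begin{lem}\label{lem:fusion}
Let $A_s\sub\C^\alpha$, $s\in2^{<\w}$, be compact sets with $A_t\sub A_s$ for $s\sub t$. Assume that each family $\la A_s:s\in2^n\ra$ is coherent and separated, and that $\max_{s\in2^n}\operatorname{diam}A_s\to0$. Then the map $f$ defined by $\{f(x)\}=\bigcap_nA_{\hat x\rs n}$ is projection-keeping.
\end{lem}

\begin{proof}
The map is clearly continuous. If $x\rs\beta=y\rs\beta$, then $\delta(\hat x\rs n,\hat y\rs n)\ge\beta$, and so $A_{\hat x\rs n}\rs\beta=A_{\hat y\rs n}\rs\beta$, for all $n$. Hence $f(x)\rs\beta=f(y)\rs\beta$. If $x\rs\beta\ne y\rs\beta$, then $\delta(\hat x\rs n,\hat y\rs n)<\beta$ for some $n$, and separation gives $f(x)\rs\beta\ne f(y)\rs\beta$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\cD_0,\cD_1,\dotsc$ be open dense below an $\alpha$-prism $P$. There is a prism $Q\sub P$ which, for each $n$, is a finite union of relatively clopen subprisms belonging to $\cD_n$.
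\end{lem}

\begin{proof}
Prisms of diameter at most $2^{-n}$ form an open dense family. Alternating Lemmata~\ref{lem:split} and~\ref{lem:shrink}(2), build prisms $A_s\in\cD_{|s|}$ as in Lemma~\ref{lem:fusion}. Let $Q$ be the range of the resulting map $f$. For $s\in2^n$, the image of $[s]$ under $f$ is a relatively clopen subprism of $Q$. It is contained in $A_s$, so it belongs to $\cD_n$.
\end{proof}

\section{Menger game and prisms}\label{sec:game}

A subset $Y$ of a compact metrizable space $Z$ is \emph{co-Menger} if $Z\sm Y$ is Menger. The intersection of a co-Menger set with a $G_\delta$-set is co-Menger. If $Z'$ is compact metrizable, $f\colon Z'\to Z$ is continuous and $X\sub Z$ is Menger, then $f^{-1}[X]$ is Menger, being homeomorphic to a closed subspace of $Z'\times X$. Thus preimages of co-Menger sets under such maps are co-Menger.

The next theorem needs no assumptions beyond ZFC.

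\begin{thm}\label{thm:dich}
Let $\alpha<\w_1$, let $L$ be a compact metrizable space, and let $W\sub\C^\alpha$ be the projection of a co-Menger set $Y\sub\C^\alpha\times L$. Then every $\alpha$-prism has a subprism which is contained in $W$ or disjoint from $W$.
\end{thm}

\begin{proof}
We use induction on $\alpha$, for all $L$ and $Y$ at once. The case $\alpha=0$ is trivial, so let $\alpha>0$. Call a set \emph{large} in a prism if it meets every subprism of that prism. Assuming that $W$ is large in a prism $P$, we have to find a subprism of $P$ inside $W$.

For an open set $O\sub L$, let $W_O$ be the projection of $Y\cap(\C^\alpha\times O)$ to $\C^\alpha$. A pair $(A,O)$, where $A$ is a prism, is \emph{good} if $W_O$ is large in $A$. A good pair stays good when $A$ is replaced by a subprism or $O$ by a larger open set.

For each $O$, the prisms $A\sub P$ such that either $(A,O)$ is good or $A\cap W_O=\emptyset$ form an open dense family below $P$. Apply Lemma~\ref{lem:dense} to these families, with $O$ ranging over a countable base of $L$, and get a prism $Q\sub P$. Let $g$ be a projection-keeping map onto $Q$, and replace $Y$ with $(g\times\mathrm{id}_L)^{-1}[Y]$. By Observation~\ref{obs:prism}(1), we may thus assume that $P=Q=\C^\alpha$. Now the pair $(\C^\alpha,L)$ is good, and the choice of $Q$ gives the following.
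\begin{itemize}
\item[$(*)$] If $(x,w)\in Y$ and $O$ is an open neighborhood of $w$, then $([\hat x\rs m],O)$ is good for all sufficiently large $m$.
\end{itemize}
Indeed, take a basic open set $O'$ with $w\in O'\sub O$. The point $x$ lies in a clopen prism $A$ such that either $(A,O')$ is good or $A\cap W_{O'}=\emptyset$, and the latter is excluded by $x\in W_{O'}$.

\begin{claim}
Let $\la A_s:s\in2^n\ra$ be a coherent family of $\alpha$-prisms, and let all pairs $(A_s,O_s)$ be good. Then there are points $(x_s,w_s)\in Y\cap(A_s\times O_s)$ such that $\la x_s:s\in2^n\ra$ is coherent.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\gamma:=\max(\{\phi(i):i<n\}\cup\{0\})$. Then $\gamma<\alpha$, and $\delta(s,t)\le\gamma$ for distinct $s,t\in 2^n$. View $Y\cap(A_s\times O_s)$ as a co-Menger subset of $\C^\gamma\times(\C^{\alpha\sm\gamma}\times L)$, and let $V_s$ be its projection to $\C^\gamma$.

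If $R$ is a subprism of $A_s\rs\gamma$, then the prism $\{x\in A_s:x\rs\gamma\in R\}$ meets $W_{O_s}$, so $R$ meets $V_s$. Thus $V_s$ is large in $A_s\rs\gamma$. By the inductive hypothesis, the prisms contained in $V_s$ form an open dense family below $A_s\rs\gamma$.

The family $\la A_s\rs\gamma:s\in2^n\ra$ is coherent. Lemma~\ref{lem:shrink}(2) gives a coherent family of prisms $R_s\sub V_s$, and then Lemma~\ref{lem:shrink}(1) gives a coherent family of points $r_s\in R_s$. Choose $(x_s,w_s)\in Y\cap(A_s\times O_s)$ with $x_s\rs\gamma=r_s$.
\end{proof}

We define a strategy for \Alice{} in the Menger game on $X:=(\C^\alpha\times L)\sm Y$, using covers by open subsets of $\C^\alpha\times L$. At the start of round $n$ she has a coherent separated family $\la A_s:s\in2^n\ra$ of clopen prisms, and open sets $O_s\sub L$ such that all pairs $(A_s,O_s)$ are good. Initially $A_\emptyset:=\C^\alpha$ and $O_\emptyset:=L$.

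She takes points $(x_s,w_s)$ from the Claim and plays the family of all open sets whose closures contain none of these points. This family covers $X$, because the finitely many points lie in $Y$. Let $U_n$ be the union of the finite family chosen by \Bob{}. The closure of $U_n$ still contains none of the points. Using $(*)$, \Alice{} chooses first open sets $O'_s$ with $w_s\in O'_s\sub O_s$, and then one number $m$, so that for all $s\in2^n$ the set $B_s:=[\hat x_s\rs m]$ satisfies
\[
B_s\sub A_s,\qquad \operatorname{diam}B_s\le2^{-n},\qquad (B_s\times O'_s)\cap U_n=\emptyset,\qquad (B_s,O'_s)\text{ is good}.
\]
For each $\beta$, the set $B_s\rs\beta$ depends only on $m$ and $x_s\rs\beta$. Hence the family $\la B_s:s\in2^n\ra$ is coherent. It is separated since $B_s\sub A_s$. \Alice{} applies Lemma~\ref{lem:split} to it, obtains clopen prisms $A_{s\cat j}\sub B_s$, and puts $O_{s\cat j}:=O'_s$. These are her data for round $n+1$.

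By Theorem~\ref{thm:hur}, in some play following this strategy we have $X\sub\bigcup_nU_n$. Let $f$ be the map given by Lemma~\ref{lem:fusion} for the sets $A_s$ of this play. Fix $x\in\C^\alpha$. By compactness there is a point $w\in\bigcap_n\overline{O_{\hat x\rs n}}$. For each $n$, the point $(f(x),w)$ lies in $A_{\hat x\rs(n+1)}\times\overline{O_{\hat x\rs(n+1)}}$, and this set is disjoint from the open set $U_n$. Therefore $(f(x),w)\in Y$. So the prism $f[\C^\alpha]$ is contained in $W$.
\end{proof}

Taking for $L$ a one-point space, we get the following.

\begin{cor}\label{cor:dich}
If $X\sub\C^\alpha$ is Menger, then every $\alpha$-prism has a subprism which is contained in $X$ or disjoint from $X$.\qed
\end{cor}

\section{Menger sets and the Covering Property Axiom}\label{sec:cpa}

Let $Z$ be a Polish space. A family $\cE$ of copies of $2^\w$ in $Z$ is \emph{prism-dense} if, whenever $0<\alpha<\w_1$ and $f$ is a continuous injection of an $\alpha$-prism $P$ into $Z$, there is a subprism $Q\sub P$ with $f[Q]\in\cE$. By Observation~\ref{obs:prism}(1), it suffices to check this for $P=\C^\alpha$. The axiom reads as follows~\cite[Chapter~3]{CP}.

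\begin{quote}
$\CPA$: We have $\fc=\w_2$, and for every Polish space $Z$ and every prism-dense family $\cE$ in $Z$ there is $\cE_0\sub\cE$ such that $|\cE_0|\le\w_1$ and $|Z\sm\bigcup\cE_0|\le\w_1$.
\end{quote}

Ciesielski and Pawlikowski proved that it holds in the Sacks model~\cite[Chapter~7]{CP}. They also proved that it implies $\cof(\mathcal N)=\w_1$, where $\mathcal N$ is the null ideal, and hence $\fd=\w_1$.

\begin{thm}\label{thm:proj}
Assume $\CPA$. Let $Z$ and $L$ be compact metrizable spaces, and let $W\sub Z$ be the projection of a co-Menger set $Y\sub Z\times L$. Then $W$ and $Z\sm W$ are unions of at most $\w_1$ compact sets.
\end{thm}

\begin{proof}
Let $\cE$ consist of the copies of $2^\w$ contained in $W$ or in $Z\sm W$. If $f\colon\C^\alpha\to Z$ is a continuous injection, then $f^{-1}[W]$ is the projection of the co-Menger set $(f\times\mathrm{id}_L)^{-1}[Y]$. So $\cE$ is prism-dense by Theorem~\ref{thm:dich}. Take $\cE_0$ from the axiom and add the singletons of the uncovered points. We get a cover of $Z$ by at most $\w_1$ compact sets, each lying in $W$ or in $Z\sm W$.
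\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y:=Z\sm X$. With the Vietoris topology, $H:=\cK(Z)$ is a compact metrizable space, and $E:=\{(K,z)\in H\times Z:z\in K\}$ is closed in $H\times Z$.

The set $H\sm\cK(X)$ is the projection of the co-Menger set $E\cap(H\times Y)$. The set $H\sm\cK(Y)$ is the projection of the Menger set $E\cap(H\times X)$, so $\cK(Y)$ is itself co-Menger in $H$. By Theorem~\ref{thm:proj}, both $\cK(X)$ and $\cK(Y)$ are unions of at most $\w_1$ compact subsets of $H$.

If $\mathcal C\sub\cK(X)$ is compact, then $\bigcup\mathcal C$ is the projection to $Z$ of $E\cap(\mathcal C\times Z)$. Thus it is a compact subset of $X$ which contains all members of $\mathcal C$. This proves that $\cof\cK(X)\le\w_1$, and the same argument applies to $Y$.

It follows that $2^\w$ has at most $\fc^{\w_1}=2^{\w_1}$ Menger subsets. In ZFC it has at least $2^\fd$ of them~\cite[Proposition~8.1]{HSZ}.
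\end{proof}

\begin{rem}
Problem~6.6 of~\cite{HSZ} asks whether, in the Sacks model, the complement of every set $A\sub2^\w$ of size $\w_1$ is a union of $\w_1$ compact sets. A positive answer is immediate from the axiom. Indeed, $\C^\alpha$ contains $\fc$ pairwise disjoint prisms by Observation~\ref{obs:prism}(2), so the copies of $2^\w$ disjoint from $A$ form a prism-dense family.
\end{rem}

\subsection{Submetrizable spaces}
A space is \emph{submetrizable} if it admits a continuous injection into a metrizable space. Examples include all spaces with a countable network and all subspaces of the Sorgenfrey line.

\begin{thm}\label{thm:submet}
Assume $\CPA$. Every submetrizable Menger space is a union of at most $\w_1$ compact subspaces.
\end{thm}

Submetrizability cannot be dropped. The one-point Lindel\"ofication of a discrete space of size $\w_2$ is Menger, and its compact subsets are finite. For the proof we need one more ZFC fact.

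\begin{lem}\label{lem:top}
Let $0<\alpha<\w_1$, and let $\tau$ be a regular Menger topology on $\C^\alpha$ finer than the usual one. Then the two topologies agree on some prism.
\end{lem}

\begin{proof}
Topological terms refer to the usual topology unless $\tau$ is mentioned. Call a prism $P$ \emph{bad} if there are $x\in P$ and a $\tau$-open set $U\ni x$ such that every neighborhood of $x$ contains a subprism of $P$ disjoint from $U$.

Suppose that all prisms are bad. Put $P_\emptyset:=\C^\alpha$. Given $P_s$, where $s\in\w^{<\w}$, take witnesses $x,U$ for it and choose pairwise disjoint prisms $P_{s\cat n}\sub P_s\sm U$, $n\in\w$, converging to $x$. They form a $\tau$-discrete family of closed sets. By induction, each family $\{P_s:s\in\w^k\}$ is $\tau$-discrete. Therefore $F:=\bigcap_k\bigcup_{s\in\w^k}P_s$ is $\tau$-closed, and the map sending the points of $\bigcap_kP_{b\rs k}$ to $b\in\w^\w$ is $\tau$-continuous on $F$. It is onto $\w^\w$ by compactness. This contradicts the Menger property of $\tau$.

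So some prism $P$ is not bad. Let $x\in P$, let $U\ni x$ be $\tau$-open, and take a $\tau$-open set $U'\ni x$ with $\operatorname{cl}_\tau U'\sub U$. There is an open set $N\ni x$ such that $(N\cap P)\sm U'$ contains no prism. It suffices to show that $N\cap P\sub U$.

Suppose that $y\in(N\cap P)\sm U$. The complement of $\operatorname{cl}_\tau U'$ is a $\tau$-neighborhood of $y$. As $P$ is not bad, there is an open set $N'$ with $y\in N'\sub N$ such that $N'\cap P\cap U'$ contains no prism. Take a prism $Q\sub N'\cap P$. The set $\C^\alpha\sm U'$ is $\tau$-closed, hence Menger in $\tau$ and in the usual topology. By Corollary~\ref{cor:dich}, some subprism of $Q$ is contained in $U'$ or disjoint from $U'$. The first option contradicts the choice of $N'$, and the second the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submet}]
Lindel\"of metrizable spaces embed into the Hilbert cube $Z$. So we may view our space as a set $T\sub Z$ with a topology $\tau$ finer than the one inherited from $Z$. In the inherited topology $T$ is also Menger. Let $\cE$ consist of the copies of $2^\w$ in $Z$ which are either disjoint from $T$, or contained in $T$ and $\tau$-compact.

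Let $f\colon\C^\alpha\to Z$ be a continuous injection. By Corollary~\ref{cor:dich} there is a prism $P$ such that $f[P]$ is disjoint from $T$ or contained in $T$. In the second case $f[P]$ is $\tau$-closed, so Lemma~\ref{lem:top} and Observation~\ref{obs:prism}(1) give a subprism $Q\sub P$ with $\tau$-compact image. Thus $\cE$ is prism-dense, and we finish as in Theorem~\ref{thm:proj}.
\end{proof}

\subsection{Productively Lindel\"of spaces}
A space is \emph{productively Lindel\"of} if its product with every Lindel\"of space is Lindel\"of. An argument of Michael~\cite{Mic} shows that under CH all such metrizable spaces are $\sigma$-compact. Aurichi and Tall~\cite{AT} proved that under $\fd=\w_1$ they are Hurewicz, hence Menger, and asked whether they must then be $\sigma$-compact. The cofinal form of Theorem~\ref{thm:main} lets us run Michael's argument under $\CPA$.

\begin{cor}
Assume $\CPA$. Every productively Lindel\"of metrizable space is $\sigma$-compact.
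\end{cor}

\begin{proof}
Let $X$ be such a space. It embeds into the Hilbert cube $Z$, and it is Menger by the result of Aurichi and Tall. Suppose that $X$ is not $\sigma$-compact, and let $\{K_\xi:\xi<\w_1\}$ be cofinal in $\cK(X)$. Choose distinct points $a_\xi\in X\sm\bigcup_{\eta\le\xi}K_\eta$. The set $A:=\{a_\xi:\xi<\w_1\}$ has countable intersection with each compact subset of $X$.

Let $M$ be the subspace $(Z\sm X)\cup A$ of $Z$, with the points of $A$ made isolated. Every open subset of $Z$ containing $Z\sm X$ contains all but countably many points of $A$, so $M$ is Lindel\"of. But $\{(a,a):a\in A\}$ is an uncountable closed discrete subset of $X\times M$, a contradiction.
\end{proof}

\section{Sets of cardinality $\w_1$ in the Sacks model}\label{sec:small}

In this section we use only the equality $\cof(\mathcal N)=\w_1$. It has the following two standard consequences~\cite[Chapters~2 and~8]{BJ}.
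\begin{itemize}
\item[(S)] For each countable set $I$ there is a family $\mathcal S$ of at most $\w_1$ functions $S\colon\w\to[I]^{<\w}$, with $|S(n)|\le n+1$ for all $n$, such that every $g\in I^\w$ belongs to $\prod_nS(n)$ for some $S\in\mathcal S$.
\item[(L)] There is a \emph{Luzin set} of size $\w_1$ in $\w^\w$, that is, a set with only countably many points outside any dense open set.
\end{itemize}

\subsection{The property $\sgo$}
An infinite cover is a \emph{$\gamma$-cover} if each point misses only finitely many of its members. A space satisfies $\sgo$ if from every sequence of open $\gamma$-covers one can pick one member of each so as to obtain a cover. Problem~8.3 of~\cite{HSZ} asks whether, in the Sacks model, all Menger sets of size $\w_1$ have this property. The answer is negative.

\begin{thm}\label{thm:sgo}
If $\cof(\mathcal N)=\w_1$, then there is a Menger subset of $2^\w$ of cardinality $\w_1$ which does not satisfy $\sgo$.
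\end{thm}

Szewczak, Weiss and Zdomskyy~\cite[Section~3]{SWZ} constructed a totally imperfect Menger set without $\sgo$, assuming that $2^\w$ is not covered by fewer than $\fc$ meager sets. Their set maps onto $2^\w$, so by Theorem~\ref{thm:hsz} no such set exists in the Sacks model. We borrow from their proof the idea of using compactness to make a selection which is dense in every fiber of a compact family.

\begin{proof}
We work in $\mathcal P(\w)^\w$, a copy of $2^\w$. Let $\Fin\sub\mathcal P(\w)$ be the family of finite sets. The sets
\[
D_k:=\{s\in\Fin^\w:|s(n)|\le(n+1)^k\text{ for all }n\},\qquad k\in\w,
\]
are compact. Apply (S) to $I=\Fin$, and for each $S\in\mathcal S$ form the sequence $n\mapsto\bigcup\{a\in S(n):|a|\le(n+1)^k\}$. This gives elements $s_{k,\xi}\in D_{k+1}$, $\xi<\w_1$, such that every $s\in D_k$ is coordinatewise contained in some $s_{k,\xi}$.

Let $H_k$ be the countable discrete space of all locally constant functions from $D_{k+1}$ to $\Fin$. By (L), fix an injectively enumerated Luzin set $\{h_{k,\xi}:\xi<\w_1\}\sub H_k^\w$. For $t\in\Fin^{<\w}$, $s\in D_{k+1}$ and a finite or infinite sequence $h$ in $H_k$ of length at least $|t|$, define a sequence $x(t,h,s)$ of the same length as $h$ by
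\[
x(t,h,s)(n):=\begin{cases}t(n)&\text{if }n<|t|,\\ s(n)\cup h(n)(s)&\text{if }n\ge|t|.\end{cases}
\]
It depends continuously on $s$. Put
\[
X:=\{x(t,h_{k,\xi},s_{k,\xi}):t\in\Fin^{<\w},\ k\in\w,\ \xi<\w_1\}\sub\Fin^\w .
\]
By the choice of the elements $s_{k,\xi}$, we have the following.
\begin{itemize}
\item[$(\dagger)$] For all $t\in\Fin^{<\w}$ and $s\in\bigcup_kD_k$ there is $y\in X$ which extends $t$ and satisfies $s(n)\sub y(n)$ for all $n\ge|t|$.
\end{itemize}

For each $n$, the sets $U^n_m:=\{x\in X:m\notin x(n)\}$, $m\in\w$, are pairwise distinct by $(\dagger)$ and form an open $\gamma$-cover of $X$. Given $g\in\w^\w$, apply $(\dagger)$ to $t=\emptyset$ and $s=\la\{g(n)\}:n\in\w\ra$. We get a point of $X$ outside $\bigcup_nU^n_{g(n)}$. So $X$ fails $\sgo$. In particular $X$ is uncountable, and $|X|=\w_1$.

\begin{claim}
Let $\cU$ be a cover of $X$ by open subsets of $\mathcal P(\w)^\w$. Let $k\in\w$, $t\in\Fin^{<\w}$, and $p\in H_k^m$ with $m\ge|t|$. There are a finite family $\cF\sub\cU$ and an extension $q\in H_k^{<\w}$ of $p$ such that $x(t,h,s)\in\bigcup\cF$ for all $s\in D_{k+1}$ and all $h\in H_k^\w$ extending $q$.
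\end{claim}

\begin{proof}[Proof of the Claim]
Fix $s\in D_{k+1}$. By $(\dagger)$ there is $y_s\in X$ which extends $x(t,p,s)$ and satisfies $s(n)\sub y_s(n)$ for $n\ge m$. Choose $U_s\in\cU$, a number $m_s\ge m$ and an open set $G_s\sub\mathcal P(\w)^{m_s}$ with $y_s\in G_s\times\mathcal P(\w)^{\w\sm m_s}\sub U_s$. The continuous map
\[
s'\mapsto x(t,p,s')\cat\la s'(n)\cup y_s(n):m\le n<m_s\ra
\]
sends $s$ to $y_s\rs m_s$. So it sends a clopen neighborhood $N_s\sub D_{k+1}$ of $s$ into $G_s$.

By compactness, $D_{k+1}$ splits into finitely many clopen sets $M_i\sub N_{s_i}$, $i<l$. For $m\le n<\max_{i<l}m_{s_i}$, let $q(n)$ take the value $y_{s_i}(n)$ on $M_i$. If $h$ extends $q$ and $s'\in M_i$, then $x(t,h,s')\rs m_{s_i}\in G_{s_i}$. Thus $\cF:=\{U_{s_i}:i<l\}$ is as required.
\end{proof}

Now let $\cU_0,\cU_1,\dotsc$ be open covers of $X$. Enumerate all triples $(k,t,p)$ as in the Claim by the even numbers. Applying the Claim to the triple with number $j$ and to $\cU_j$, we get $\cF_j$ and $q_j$. For fixed $k$ and $t$, the sequences extending some $q_j$ attached to a triple of the form $(k,t,p)$ make up a dense open subset of $H_k^\w$. This set contains $h_{k,\xi}$ for all but countably many $\xi$. Hence the families $\cF_j$ cover all but countably many points of $X$. The remaining points are covered by choosing one set from each $\cU_j$ with $j$ odd. So $X$ is Menger.
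\end{proof}

In the Sacks model, every continuous image of this set in $2^\w$ is Menger and, having size less than $\fc$, totally imperfect. This gives a consistent example for~\cite[Problem~8.2(2)]{HSZ}.

\subsection{Perfectly meager sets}
A subset of $2^\w$ is \emph{perfectly meager} if its trace on each perfect set $P$ is meager in $P$. Problem~8.4 of~\cite{HSZ} asks whether every such set lies in a totally imperfect Menger set. This fails in the Sacks model. We adapt Miller's observation that the ground model reals are not Menger there (see~\cite[Section~1]{Zd}).

\begin{thm}
If $\cof(\mathcal N)=\w_1$, then there is a perfectly meager set $A\sub2^\w$ all of whose Menger supersets in $2^\w$ have cardinality $\fc$. Under $\CPA$, each of these supersets contains a copy of $2^\w$.
\end{thm}

\begin{proof}
A \emph{$\lambda$-set} is a set of reals whose countable subsets are all relative $G_\delta$-sets. Such sets are perfectly meager, and there is one of size $\w_1$ in ZFC~\cite[Section~5]{Mil}.

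We work in $E\times\C$, where $E:=\prod_n\C^{n+1}$. Let $\mathcal S$ be given by (S) for $I=2^{<\w}$. For $S\in\mathcal S$ choose $y_S\in E$ such that, for all $n$, each member of $S(n)$ is an initial segment of $y_S(n)(i)$ for some $i\le n$. Choose distinct points $b_S$ from a $\lambda$-set in $\C$, and put $A:=\{(y_S,b_S):S\in\mathcal S\}$. The second projection maps $A$ injectively into a $\lambda$-set, so $A$ is a $\lambda$-set too.

Let $A\sub X\sub E\times\C$ and $|X|<\fc$. Pick $r\in\C$ different from all the points $y(n)(i)$ with $(y,b)\in X$. Then
\[
\Psi(y,b)(n):=\max_{i\le n}\,\min\{l:y(n)(i)(l)\ne r(l)\}
\]
defines a continuous map $\Psi\colon X\to\w^\w$. For each $g\in\w^\w$ there is $S\in\mathcal S$ with $r\rs g(n)\in S(n)$ for all $n$, and then $\Psi(y_S,b_S)\ge g$. So $\Psi[X]$ is dominating, and $X$ is not Menger. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

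\section{Comments and open problems}

The axiom in Theorem~\ref{thm:main} cannot be weakened to $\fd=\w_1$. By~\cite[Theorem~7.2]{HSZ}, it is consistent with $\fd=\w_1<\fc$ that there is a totally imperfect Menger set of size $\fc$, and such a set is not a union of $\w_1$ compact sets. Theorem~\ref{thm:dich} holds regardless of the size of the continuum, but $\CPA$ includes $\fc=\w_2$, and we do not know how to go higher.

\begin{prob}
Is it consistent with $\fc>\w_2$ that every Menger subset of $2^\w$ is a union of $\w_1$ compact sets?
\end{prob}

For metrizable spaces, Theorem~\ref{thm:main} gives more than Theorem~\ref{thm:submet}.

\begin{prob}
Does $\CPA$ imply that $\cof\cK(X)\le\w_1$ for every submetrizable Menger space $X$?
\end{prob}

Two problems from~\cite{HSZ} are not settled here. Problem~8.2(1) asks for a ZFC example of a totally imperfect Menger set without $\sgo$; Theorem~\ref{thm:sgo} shows only that the Sacks model contains one. Problem~8.5 concerns the grouped Menger game, which our proofs do not use.

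\end{document}
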